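\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Large oscillations of both signs in the count of square-full numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta(x)$ be the error term in the asymptotic formula for the number of
square-full integers up to $x$. We prove unconditionally that
\[
\Delta(x)=\Omega_\pm\left(x^{1/10}
\exp\left(\frac{c(\ln\ln x)^{2/5}}{(\ln\ln\ln x)^{3/5}}\right)\right).
\]
The best exponent previously known for a prescribed sign was $1/12$. We obtain
similar results, with exponent $3/8$, for the sums of $d(n)^2$ and of squares
of Hecke eigenvalues.
\end{abstract}

\section{Introduction}

Let $Q(x)$ be the number of square-full integers $n\leq x$, i.e.\ of those $n$
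for which $p\mid n$ implies $p^2\mid n$. The order of $Q(x)$ was found by
Erd\H{o}s and Szekeres \cite{ES}, and Bateman and Grosswald \cite{BG} showed
that the difference
\[
\Delta(x)=Q(x)-\frac{\zeta(3/2)}{\zeta(3)}x^{1/2}
-\frac{\zeta(2/3)}{\zeta(2)}x^{1/3}
\]
is $O(x^{1/6})$. Lower bounds for $\Delta(x)$ are based on the identity
\[
\frac{\zeta(2s)\zeta(3s)}{\zeta(6s)}=s\int_1^{+\infty}\frac{Q(x)}{x^{s+1}}dx,
\qquad \mathrm{Re}\,s>\frac12 .
\]
As usual, $g=\Omega(h)$ means that $\limsup|g|/h>0$, and $g=\Omega_\pm(h)$
means that $\limsup g/h>0$ and $\liminf g/h<0$. Zeros of $\zeta(6s)$ produce
poles on the line $\mathrm{Re}\,s=1/12$, which force oscillations of both signs
\cite{BG}. These poles do not account for the full size of $\Delta(x)$:
Balasubramanian, Ramachandra and Subbarao \cite{BRS} found larger values by a
mean square argument. The two results are as follows.

\begin{theorem}[\cite{BG}, \cite{BRS}]
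We have $\Delta(x)=\Omega_\pm(x^{1/12})$ and $\Delta(x)=\Omega(x^{1/10})$.
\end{theorem}

These are still the bounds recorded in the recent work of Martin and Yip
\cite{MY}. A mean square does not see the sign, so Theorem 1 leaves open whether
$\Delta(x)$ reaches the size $x^{1/10}$ in both directions. We show that it
does, and that $\Delta(x)/x^{1/10}$ is bounded neither above nor below.

\begin{theorem}
For some $c>0$ we have
\[
\Delta(x)=\Omega_\pm\left(x^{1/10}
\exp\left(\frac{c(\ln\ln x)^{2/5}}{(\ln\ln\ln x)^{3/5}}\right)\right).
\]
\end{theorem}

The same gap occurs in other classical problems with a zeta-function in the
denominator. Let $\alpha$ be real, and let $\lambda_f(n)$ be the normalized
eigenvalues of a holomorphic Hecke cusp form $f$ for
$\mathrm{SL}_2(\mathbb Z)$. Then
\[
\sum_{n\geq1}\frac{\bigl|\sum_{d\mid n}d^{i\alpha}\bigr|^2}{n^s}
=\frac{\zeta(s)^2\zeta(s+i\alpha)\zeta(s-i\alpha)}{\zeta(2s)},\qquad
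\sum_{n\geq1}\frac{\lambda_f(n)^2}{n^s}
=\frac{\zeta(s)L(s,\mathrm{sym}^2f)}{\zeta(2s)}.
\]
For $\alpha=0$ the first series corresponds to Ramanujan's sum
$\sum_{n\leq x}d(n)^2$, and the second one corresponds to the Rankin--Selberg
problem. In these two cases the error term is $\Omega(x^{3/8})$, by results of
K\"uhleitner and Nowak \cite{KN} and of Lau, L\"u and Wu \cite{LLW}. For
$\alpha\neq0$, Mahatab and Mukhopadhyay \cite{MM} give $\Omega(x^{3/8-o(1)})$
and $\Omega_\pm(x^{1/4})$. Unless the Riemann hypothesis is false, the poles
cannot yield a two-sided exponent above $1/4$ in any of these problems. We prove
the following.

\begin{theorem}
Let $a(n)=\bigl|\sum_{d\mid n}d^{i\alpha}\bigr|^2$ or $a(n)=\lambda_f(n)^2$.
Let $E(x)$ be the difference between $\sum_{n\leq x}a(n)$ and the main term
coming from the poles on the line $\mathrm{Re}\,s=1$. Then for some $c>0$
\[
E(x)=\Omega_\pm\left(x^{3/8}
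\exp\left(\frac{c(\ln\ln x)^{1/4}}{(\ln\ln\ln x)^{3/4}}\right)\right).
\]
\end{theorem}

Bounds of this shape in the circle and divisor problems are due to Corr\'adi and
K\'atai \cite{CK}, following Hardy \cite{Har}, Ingham \cite{Ing} and Gangadharan
\cite{Gan}. From these works we take the use of the Laplace transform and of
non-negative trigonometric products with linearly independent frequencies. In
those problems the required information on the Laplace transform comes from the
Voronoi formula. Here the possible zeros of the denominator off the critical
line obstruct the usual derivation of such a formula. Our main step is Theorem 4
below, which evaluates the transform with no information on the zeros.

\section{Laplace transform of the error term}

We treat all the cases together and write $s=\sigma+i\tau$. Implied constants
may depend on $\alpha$ and $f$. Each of our Dirichlet series has the form
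\[
A(s)=\sum_{n\geq 1}\frac{a(n)}{n^s}=\frac{Z(s)}{\zeta(ks)}.
\]
We attach to it two parameters $w,\theta$ and a dual function $Z^*(s)$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $Z(s)$ & $Z^*(s)$ & $k$ & $w$ & $\theta$\\
\hline
I & $\zeta(2s)\zeta(3s)$ & $\zeta(1-2s)\zeta(1-3s)$ & 6 & 5 & $1/10$\\
\hline
II & $\zeta(s)^2\zeta(s+i\alpha)\zeta(s-i\alpha)$ & $Z(1-s)$ & 2 & 4 & $3/8$\\
\hline
III & $\zeta(s)L(s,\mathrm{sym}^2f)$ & $Z(1-s)$ & 2 & 4 & $3/8$\\
\hline
\end{tabular}
\end{center}
By Shimura's theorem \cite{Shi}, $L(s,\mathrm{sym}^2f)$ is entire. In all cases
$Z$ and $Z^*$ have finitely many poles and grow polynomially in vertical strips.
For $\sigma<0$ we have the absolutely convergent expansion
\begin{equation}\label{dual}
Z^*(s)=\sum_{n\geq1}b(n)n^s,\qquad b(n)\ll n^{-3/(2k)},
\end{equation}
with multiplicative $b(n)$. Indeed, in Case I we have
$b(n)=\sum_{m^2l^3=n}(ml)^{-1}\leq d(n)n^{-1/3}$. In Cases II and III we have
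$|b(n)|\leq d_4(n)/n$, where Case III uses Deligne's bound. We put $b(y)=0$ if
$y$ is not a positive integer.

Let $E(x)$ be $\sum_{n\leq x}a(n)$ minus the sum of the residues of
$A(s)x^s/s$ at the poles of $Z$, so that $E=\Delta$ in Case I. For $t>0$ and
$\mathrm{Re}\,z>0$ define
\[
F(t)=\frac{E(t^w)}{t^{w\theta}},\qquad \Phi(z)=\int_0^{+\infty}F(t)e^{-zt}dt.
\]
The function $F$ is real, and trivially $F(t)\ll1+t^3$. For a large number $T$
we always write
\[
H=\ln T,\qquad R=\exp(H^{1/4}),\qquad D=\exp(H^{1/2}).
\]
Put $\kappa=10\pi/108^{1/5}$ in Case I and $\kappa=8\pi$ otherwise. For real
$\nu>0$ let
\[
\omega_\nu=\kappa\nu^{1/w},\qquad
c(\nu)=\nu^\theta\sum_{d\leq D}\mu(d)b(\nu d^k).
\]
Thus $c(\nu)$ vanishes outside the set
$\mathcal N=\{n/d^k:\ n\geq1,\ d\leq D\}$. Theorems 2 and 3 will be deduced from
the following formula.

\begin{theorem}
There is a complex constant $C_0\neq0$ with the following property. Let
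$R^{-1}\leq\omega\leq R$, and suppose that for every $\nu\in\mathcal N$ either
$\omega_\nu=\omega$ or $|\omega_\nu-\omega|\geq T^{-1/4}$. Then, uniformly in
$\omega$,
\[
\frac1T\Phi\left(\frac1T+i\omega\right)
=C_0\,c\bigl((\omega/\kappa)^w\bigr)+O\bigl(\exp(-H^{1/3})\bigr).
\]
\end{theorem}

The proof uses the functional equation and two mean value estimates. From now on
\[
u=u(s)=w(s-\theta)+1,
\]
complex powers are taken on the principal branch, and $\tau_0$ is a large
constant exceeding the ordinates of all poles of $Z$ and $Z^*$.

\begin{lemma}
For $-1\leq\sigma\leq2$ and $\tau\geq\tau_0$ we have $Z(s)=\gamma(s)Z^*(s)$,
where $\gamma$ is holomorphic and
\[
\frac{\gamma(s)\Gamma(u)}{s}=C_1(i\kappa)^u\left(1+O(\tau^{-1})\right)
\]
with a constant $C_1\neq0$. In Cases II and III we also have
$|\gamma(s)|\asymp\tau^{2-4\sigma}$.
\end{lemma}

\begin{proof}
For a fixed complex $h$, Stirling's formula gives
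\[
\chi_h(s):=\pi^{s-1/2}\frac{\Gamma((1-s+h)/2)}{\Gamma((s+h)/2)}
=C(h)\left(\frac{\tau}{2\pi}\right)^{1/2-s}e^{i\tau}\left(1+O(\tau^{-1})\right)
\]
with $C(h)\neq 0$. By the functional equations,
$\gamma(s)=\prod_{j=1}^r\chi_{h_j}(q_js)$. In Case I we have $r=2$,
$(q_1,q_2)=(2,3)$ and $h_j=0$. In the other cases $r=4$ and $q_j=1$. The shifts
$h_j$ are $0,0,i\alpha,-i\alpha$ in Case II and $0,1,l-1,l$ in Case III, where
$l$ is the weight of $f$. Always $\sum q_j=w$, $w\theta=(r-1)/2$ and
$\prod(2\pi/q_j)^{q_j}=(\kappa/w)^w$. Hence, up to non-zero constants and
factors $1+O(\tau^{-1})$, the functions $\gamma(s)$, $\Gamma(u)$ and $1/s$ are
equal to
\[
\tau^{3/2-u}(\kappa/w)^ue^{iw\tau},\qquad (iw\tau)^{u-1/2}e^{-iw\tau}
\qquad\text{and}\qquad\tau^{-1}.
\]
Both claims follow.
\end{proof}

\begin{lemma}
If $\sum n|x_n|^2$ and $\sum|x_n|$ converge, then for $V>0$
\[
\int_0^V\Bigl|\sum_n x_nn^{-i\tau}\Bigr|^2d\tau\ll\sum_n(V+n)|x_n|^2.
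\]
\end{lemma}

\begin{proof}
See \cite[Corollary 3]{MV74}.
\end{proof}

\begin{lemma}
There are numbers $\frac1{2k}<\sigma_1<\frac1k<\sigma_2<1$ such that for
$V\geq\tau_0$
\[
\int_{\tau_0}^V|Z^*(\sigma_1+i\tau)|^2d\tau\ll V,\qquad
\int_{\tau_0}^V|Z^*(\sigma_2+i\tau)|^2d\tau\ll V^{39/20}.
\]
\end{lemma}

\begin{proof}
In Case I take $\sigma_1=1/10$ and $\sigma_2=1/5$. For fixed $\sigma>1/2$ we
have $\int_1^V|\zeta(\sigma+i\tau)|^4d\tau\ll V$, see \cite[Theorem 7.5]{Tit}.
Also $|\zeta(2/5+i\tau)|\ll\tau^{1/10}|\zeta(3/5+i\tau)|$ for $\tau\geq1$. By
Cauchy's inequality, the two integrals are $O(V)$ and $O(V^{6/5})$.

In Cases II and III we use the classical bounds
$\zeta(1/2+i\tau)\ll(1+|\tau|)^{1/6+\varepsilon}$ and
\[
\int_{-V}^V|\zeta(1/2+i\tau)|^4d\tau\ll V^{1+\varepsilon},\qquad
\int_{-V}^V|L(1/2+i\tau,\mathrm{sym}^2f)|^2d\tau\ll V^{3/2+\varepsilon}.
\]
For the first two see \cite[Chapters V and VII]{Tit}. The third is the standard
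mean square bound in degree three, which follows from the approximate functional
equation \cite[Theorem 5.3]{IK} and Lemma 2. They give the exponents
$5/3+\varepsilon$ and $11/6+\varepsilon$ for the mean square of $Z$ on the
critical line. So in both cases
\begin{equation}\label{half}
\int_{-V}^V|Z(1/2+i\tau)|^2d\tau\ll V^{15/8}.
\end{equation}
Fix $1/2<\sigma<1$, let $V$ be large and put $Y=V^{15/8}$. For
$V\leq\tau\leq2V$, Mellin inversion and a shift of the contour give
\[
Z(s)=\sum_{n\geq1}\frac{nb(n)}{n^s}e^{-n/Y}
-\frac1{2\pi i}\int_{\mathrm{Re}\,v=1/2-\sigma}Z(s+v)\Gamma(v)Y^vdv+O(1).
\]
Here $O(1)$ accounts for the poles of $Z(s+v)$, at which $\Gamma(v)$ is
exponentially small. By Lemma 2, the square of the modulus of the series has
integral $O(V+Y^{2-2\sigma+\varepsilon})$ over $[V,2V]$. By Cauchy's inequality,
the decay of $\Gamma(v)$ and \eqref{half}, the corresponding bound for the
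second term is $O(Y^{1-2\sigma}V^{15/8})=O(Y^{2-2\sigma})$. Summing over dyadic
intervals, we get
\[
\int_{\tau_0}^V|Z(\sigma+i\tau)|^2d\tau\ll V+V^{15(1-\sigma)/4+\varepsilon}.
\]
For $\sigma=0.74$ the right-hand side is $O(V)$, so we can take $\sigma_1=0.26$.
For $\sigma=0.51$ it is $O(V^{1.84})$. By Lemma 1 we have
$|Z^*(0.51+i\tau)|^2\ll\tau^{0.08}|Z(0.51+i\tau)|^2$, so we can take
$\sigma_2=0.51$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
The function $y\mapsto\int_{y^{1/w}}^{+\infty}t^{-w\theta}e^{-zt}dt$ has Mellin
transform $\Gamma(u)z^{-u}/s$ for $\sigma>\theta$. In the same half-plane
$\int_0^{+\infty}t^{ws-w\theta}e^{-zt}dt=\Gamma(u)z^{-u}$. All the poles of $Z$
lie in this half-plane, hence
\begin{equation}\label{mellin}
\Phi(z)=\frac1{2\pi i}\int_{\sigma=2}A(s)\frac{\Gamma(u)z^{-u}}{s}ds
-\sum_{\text{poles of }Z}\mathrm{Res}\,A(s)\frac{\Gamma(u)z^{-u}}{s}.
\end{equation}
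Take $z=1/T+i\omega=i\xi$, where $\xi=\omega-i/T$. Then $|z|^{\pm1}\leq2R$,
$0<\arg z<\pi/2$ and $|z^{-u}|=|z|^{-\mathrm{Re}\,u}e^{w\tau\arg z}$. Therefore
the residues in \eqref{mellin} and the part of the integral with
$\tau\leq\tau_0$ are at most $R^{O(1)}$.

For $\tau\geq\tau_0$ the integrand equals $Z^*(s)K(s)/\zeta(ks)$, where
$K(s)=\gamma(s)\Gamma(u)z^{-u}/s$. By Lemma 1, for $-1\leq\sigma\leq2$ we have
\begin{equation}\label{kernel}
K(s)=C_1(\kappa/\xi)^u\left(1+O(\tau^{-1})\right),\qquad
|(\kappa/\xi)^u|\leq R^{O(1)}e^{-\tau/U}.
\end{equation}
Here $1/U=w\arctan(1/(\omega T))$, so that $T/R\ll U\ll TR$. Write
\[
\frac1{\zeta(ks)}=\Bigl(\sum_{d\leq D}+\sum_{D<d\leq T}+\sum_{d>T}\Bigr)
\frac{\mu(d)}{d^{ks}}=B_0(s)+B_1(s)+B_2(s).
\]
In the three resulting integrals we move the half-line $\sigma=2$,
$\tau\geq\tau_0$ to $\sigma=-1$, $\sigma=\sigma_1$ and $\sigma=\sigma_2$
respectively. No singularity is crossed, because $B_0$ and $B_1$ are finite sums
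and $B_2$ converges absolutely for $\sigma\geq\sigma_2$. On the horizontal
segments at height $\tau_0$ we have $B_0\ll D^{k+1}$,
$B_1\ll T^{1-k\sigma_1}\leq T^{1/2}$ and $B_2\ll1$. So these segments contribute
at most $T^{1/2+o(1)}$. Denote the integrals over the new half-lines, with the
factor $1/(2\pi i)$, by $I_0$, $I_1$ and $I_2$.

Since $1<2k\sigma_1<2<2k\sigma_2$, Lemma 2 shows that for all $V>0$
\[
\int_0^V|B_1(\sigma_1+i\tau)|^2d\tau\ll VD^{1-2k\sigma_1}+T^{2-2k\sigma_1}
\leq(V+T)D^{1-2k\sigma_1},
\]
\[
\int_0^V|B_2(\sigma_2+i\tau)|^2d\tau\ll V/T+1.
\]
By partial integration, these bounds and those of Lemma 3 remain true for
integrals over $\tau\geq\tau_0$ with the weight $e^{-\tau/U}$, if $V$ is
replaced by $U$. Hence \eqref{kernel} and Cauchy's inequality give
\[
I_1\ll R^{O(1)}TD^{1/2-k\sigma_1},\qquad I_2\ll R^{O(1)}T^{39/40}.
\]
Both quantities are $O(T\exp(-H^{1/3}))$.

It remains to compute $I_0$. On the line $\sigma=-1$ we have
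\begin{equation}\label{head}
Z^*(s)B_0(s)=\sum_{\nu\in\mathcal N}c(\nu)\nu^{s-\theta},\qquad
\sum_{\nu\in\mathcal N}|c(\nu)|\nu^{-1-\theta}\ll D^{k+1}=T^{o(1)}.
\end{equation}
So the term $O(\tau^{-1})$ in \eqref{kernel} contributes at most $T^{o(1)}$ to
$I_0$. Next,
\[
\nu^{s-\theta}(\kappa/\xi)^u=\nu^{-1/w}(\omega_\nu/\xi)^u,
\]
and this exponential function of $s$ tends to zero as $\tau\to+\infty$.
Integrating it and writing $u_0=u(-1+i\tau_0)$, we find
\[
I_0=-\frac{C_1}{2\pi iw}\sum_{\nu\in\mathcal N}
\frac{c(\nu)\nu^{-1/w}(\omega_\nu/\xi)^{u_0}}{\ln(\omega_\nu/\xi)}
+O(T^{o(1)}).
\]
The numerator here is at most $R^{O(1)}|c(\nu)|\nu^{-1-\theta}$ in absolute
value. If $\omega_\nu\neq\omega$, then by our assumption
\[
|\ln(\omega_\nu/\xi)|\gg\min(1,|\omega_\nu/\xi-1|)\gg T^{-1/4}R^{-1}.
\]
By \eqref{head}, all such $\nu$ together contribute at most $T^{1/4+o(1)}$. If
$\omega_\nu=\omega$, then $\nu^{-1/w}=\kappa/\omega$, $|c(\nu)|\leq T^{o(1)}$ and
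\[
(\omega/\xi)^{u_0}=1+O(R/T),\qquad
\ln(\omega/\xi)=\frac{i}{\omega T}\bigl(1+O(R/T)\bigr).
\]
This term therefore equals $\frac{C_1\kappa}{2\pi w}c(\nu)T+O(T^{o(1)})$. The
theorem follows with $C_0=C_1\kappa/(2\pi w)$.
\end{proof}

\section{Proof of Theorems 2 and 3}

Fix a sign $\pm$. We must find arbitrarily large $x$ with
\begin{equation}\label{goal}
\pm E(x)\geq x^\theta
\exp\left(\frac{c(\ln\ln x)^{1-k\theta}}{(\ln\ln\ln x)^{k\theta}}\right).
\end{equation}
We will average $F$ against a non-negative trigonometric polynomial. Theorem 4
handles its non-zero frequencies. At the frequency zero we have no
unconditional bound of the right size, but a one-sided bound along a sequence is
enough. This comes from Landau's theorem.

\begin{lemma}
Let $g(x)$ be piecewise continuous on $[1,+\infty)$ and non-negative for large
$x$. If $\int_1^{+\infty}g(x)x^{-s-1}dx$ has a finite abscissa of convergence
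$\sigma_c$, then it has no holomorphic continuation to the point $s=\sigma_c$.
\end{lemma}

\begin{proof}
See \cite[Lemma 15.1]{MV07}.
\end{proof}

\begin{lemma}
There are arbitrarily large $T$ with $\pm\Phi(1/T)\geq-T$.
\end{lemma}

\begin{proof}
Put $g(T)=\mp\int_1^{+\infty}F(t)e^{-t/T}dt=\mp\Phi(1/T)+O(1)$. For large
$\sigma$ we have
\[
\int_0^{+\infty}\frac{g(T)}{T^{u+1}}dT=\mp\Gamma(u)\int_1^{+\infty}F(t)t^{-u}dt
=\mp\frac{\Gamma(u)}{w}\int_1^{+\infty}\frac{E(x)}{x^{s+1}}dx.
\]
The last integral is $A(s)/s$ minus its principal parts at the poles of $Z$. As
$\zeta$ has no positive real zeros, it is holomorphic at every real
$s\geq\theta$, that is, at every real $u\geq1$. The part $T\leq1$ of the first
integral is entire, because $g(T)\ll e^{-1/(2T)}$ there. If the lemma were
false, we would have $g(T)\geq T/2$ for all large $T$. The abscissa of
convergence of $\int_1^{+\infty}g(T)T^{-u-1}dT$ would then be finite and at
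least $1$, contrary to Lemma 4.
\end{proof}

Take a large $T$ from Lemma 5. By \eqref{dual}, there is a constant $p_0$ such
that $|b(p^k)|\leq1/2$ for all primes $p>p_0$. Set
\[
y=\frac{\ln H\,\ln\ln H}{100},\qquad P=\prod_{p\leq y}p,\qquad
\mathcal D=\Bigl\{d:\ d\mid P,\ \prod_{p\leq p_0}p\ \Big|\ d\Bigr\},\qquad
J=|\mathcal D|.
\]
The prime number theorem gives $\pi(y)\sim\frac1{100}\ln H$ and $\ln P\sim y$.
Hence
\begin{equation}\label{sizes}
J\leq w^{\pi(y)+1}\leq H^{1/10},\qquad \ln P=o(H^{1/10}).
\end{equation}
We will use the frequencies $\kappa d^{-k/w}$ with $d\in\mathcal D$, which
correspond to $\nu=d^{-k}$. Let us first check that their coefficients have a
large sum.

\begin{lemma}
For some constant $c_1>0$ we have
\[
S:=|C_0|\sum_{d\in\mathcal D}|c(d^{-k})|\geq
\exp\left(\frac{c_1(\ln H)^{1-k\theta}}{(\ln\ln H)^{k\theta}}\right).
\]
\end{lemma}

\begin{proof}
Only multiples of $d$ contribute to the sum defining $c(d^{-k})$. Since
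$b(m^k)\ll m^{-3/2}$, we obtain
\[
|c(d^{-k})|=d^{-k\theta}\Bigl|\sum_{\substack{m\leq D/d\\(m,d)=1}}
\mu(m)b(m^k)\Bigr|
=d^{-k\theta}\Bigl|\prod_{p\nmid d}(1-b(p^k))+O\bigl((P/D)^{1/2}\bigr)\Bigr|.
\]
The modulus of the product is at least $\prod_{p>p_0}(1-|b(p^k)|)>0$, and the
error term tends to zero. Therefore
\[
S\gg\prod_{p_0<p\leq y}(1+p^{-k\theta})\geq
\exp\left(\frac{\pi(y)-\pi(p_0)}{2y^{k\theta}}\right),
\]
which gives the claim.
\end{proof}

Next, we must show that Theorem 4 applies to combinations of these frequencies.
For this we use the theorem of Besicovitch and Mordell.

\begin{lemma}
Positive real $w$-th roots of rational numbers are linearly independent over
$\mathbb Q$ provided that the ratio of any two of them is irrational.
\end{lemma}

\begin{proof}
See \cite{Mor}.
\end{proof}

\begin{lemma}
Let $\epsilon_d\in\{0,1,-1\}$, $d\in\mathcal D$, be not all zero, and let
$\omega=\kappa\bigl|\sum_d\epsilon_dd^{-k/w}\bigr|$. Then $\omega$ satisfies the
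conditions of Theorem 4. If at least two of the $\epsilon_d$ are non-zero, then
$c((\omega/\kappa)^w)=0$.
\end{lemma}

\begin{proof}
The elements of $\mathcal D$ are squarefree and $w\nmid k$, so the numbers
$d^{-k/w}$ have pairwise irrational ratios. By Lemma 7, $\omega\neq0$. Suppose
that $\omega=\omega_\nu$ with $\nu$ rational. By the same lemma, $\nu^{1/w}$ is
a rational multiple of one of the numbers $d^{-k/w}$, and the coefficients of
all the others vanish. This proves the second claim.

For the first claim we use the following consequence of the integrality of the
norm. If a non-zero algebraic integer has degree at most $N$, and all its
conjugates have modulus at most $M$, where $M\geq1$, then its modulus is at
least $M^{-N}$.

The number $P^k\omega/\kappa$ is an algebraic integer in the field
$\mathbb Q(p^{1/w}:p\leq y)$, whose degree is at most $w^{\pi(y)}$. Its
conjugates are bounded by $JP^k$. From \eqref{sizes} we get
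$\omega\geq\exp(-H^{1/5})\geq R^{-1}$. Also $\omega\leq\kappa J\leq R$.

Now let $\nu=n/m^k$ with $m\leq D$, and assume that
$0<|\omega_\nu-\omega|\leq1$. Then $\nu^{1/w}\leq J+1$. The number
$(mP)^k(\omega_\nu-\omega)/\kappa$ is a non-zero algebraic integer of degree at
most $w^{\pi(y)+1}\leq H^{1/10}$. Its conjugates are bounded by
$(DP)^k(2J+1)=\exp(O(H^{1/2}))$. Hence
\[
|\omega_\nu-\omega|\geq\exp(-O(H^{3/5}))\geq T^{-1/4}. \qedhere
\]
\end{proof}

Choose real numbers $\varphi_d$ with
$C_0c(d^{-k})e^{-i\varphi_d}=\pm|C_0c(d^{-k})|$, and consider
\[
W(t)=\prod_{d\in\mathcal D}\bigl(1+\cos(\kappa d^{-k/w}t+\varphi_d)\bigr),
\qquad 0\leq W(t)\leq2^J.
\]
Expand the product into exponentials and group the conjugate terms. We get the
constant $1$, the $J$ cosines appearing in the definition, and at most $3^J$
further terms $\mathrm{Re}(\beta e^{-i\omega t})$. In these further terms
$|\beta|\leq1$, and $\omega$ is as in Lemma 8 with at least two non-zero
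$\epsilon_d$. As $F$ is real, Theorem 4 and Lemma 8 show that
\[
\frac1T\int_0^{+\infty}F(t)W(t)e^{-t/T}dt
=\frac{\Phi(1/T)}T\pm S+O\bigl(3^J\exp(-H^{1/3})\bigr).
\]
All non-zero frequencies of $W$ are at least $R^{-1}$ in absolute value, so
\[
\frac1T\int_0^{+\infty}W(t)e^{-t/T}dt=1+O(3^JR/T).
\]
Both error terms are $o(1)$ by \eqref{sizes}. Since $F(t)\ll1+t^3$ and
$2^J=T^{o(1)}$, the ranges $t<T^{1/5}$ and $t>T^2$ contribute $o(1)$ to both
averages. By the choice of $T$, we conclude that
\[
\frac1T\int_{T^{1/5}}^{T^2}\bigl(\pm F(t)\bigr)W(t)e^{-t/T}dt\geq S-2,\qquad
\frac1T\int_{T^{1/5}}^{T^2}W(t)e^{-t/T}dt=1+o(1).
\]
The weight is non-negative and $S$ is large, so $\pm F(t)\geq S/2$ for some
$t\in[T^{1/5},T^2]$. For $x=t^w$ we have $\ln\ln x=\ln H+O(1)$, and Lemma 6
gives \eqref{goal}. Since $k\theta=3/5$ in Case I and $k\theta=3/4$ in Cases II
and III, Theorems 2 and 3 are proved.

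\section{Higher powers and conclusions}

On the Riemann hypothesis, the exponent of Theorem 2 describes the mean square
size of $\Delta(x)$. Indeed, in Case I the function $A(s)$ then has no non-real
poles with $\sigma>1/12$. It is $O(|\tau|^{1/2-\varepsilon})$ for
$\sigma\geq1/10+\varepsilon$, $|\tau|\geq1$ and small $\varepsilon>0$. By
Plancherel's theorem, $\int_1^X\Delta(x)^2dx\ll X^{6/5+\varepsilon}$. The
analogous statement in Case II is in \cite{MM}. We make no claim that the slowly
growing factors in Theorems 2 and 3 are optimal.

It is natural to ask the same question for $m$-full numbers, in which every
prime factor occurs to at least the $m$-th power. By
\cite[Proposition 1]{BRS}, their Dirichlet series is
\[
A_m(s)=G(s)\prod_{j=m}^{2m-1}\zeta(js)\prod_{j=2m+2}^{4m+3}\zeta(js)^{e_j},
\]
where the $e_j$ are integers and the Euler product $G(s)$ converges absolutely
for $\sigma>1/(4m+4)$. Let $\Delta_m(x)$ be the counting function minus the
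residues of $A_m(s)x^s/s$ at the real poles $s\geq1/(4m+4)$. It is known that
$\Delta_m(x)=\Omega_\pm(x^{1/(4m+4)})$, see \cite{MY}, and that
$\Delta_m(x)=\Omega(x^{1/(2m+\sqrt{8m}+3)})$, see \cite{BRS}.

For large $m$ an analogue of Lemma 3 would require high moments of $\zeta$ near
the critical line, and we do not reach the second exponent with a prescribed
sign. Most of the gap can still be closed by comparing a one-sided bound with
the growth of $A_m(s)$ on vertical lines. For two-sided results of this kind in
the problem of counting abelian groups, see \cite{SS}.

\begin{theorem}
If $3\leq r\leq m$ and $\frac1{4m+4}<\delta<\frac{r-2}{r(2m+r-1)}$, then
$\Delta_m(x)=\Omega_\pm(x^\delta)$.
\end{theorem}

\begin{proof}
Suppose that $\pm\Delta_m(x)\leq x^\delta$ for large $x$. Lemma 4, applied to
$x^\delta\mp\Delta_m(x)$, shows that
$\int_1^{+\infty}|\Delta_m(x)|x^{-\sigma-1}dx$ converges for $\sigma>\delta$.
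So $A_m(\sigma+i\tau)\ll\tau$ for every fixed $\sigma>\delta$ and $\tau\geq1$.
Fix $\sigma$ strictly between $\delta$ and $\frac{r-2}{r(2m+r-1)}$ such that
$1/(2\sigma)$ is not an integer. By the functional equation,
\[
|A_m(\sigma+i\tau)|\asymp\tau^{\rho}\,\Pi(\tau),\qquad
\rho=\sum_{j=m}^{2m-1}\max\left(\frac12-j\sigma,0\right)
\geq\sum_{j=m}^{m+r-1}\left(\frac12-j\sigma\right)>1.
\]
Here $\Pi(\tau)$ is the product of $|G(\sigma+i\tau)|$ and finitely many integer
powers of functions $|\zeta(\beta_j+ij\tau)|$ with $\beta_j>1/2$. By the
Bohr--Jessen theorem \cite[\S11.13]{Tit}, each $\ln|\zeta(\beta_j+ij\tau)|$ has
a limiting distribution. So it is bounded outside a set of $\tau$ of arbitrarily
small upper density. The same holds for $\ln|G(\sigma+i\tau)|$, because the
product over large primes is $\asymp1$ and each of the remaining Euler factors
is analytic, periodic in $\tau$ and not identically zero. Thus $\Pi(\tau)\gg1$
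for arbitrarily large $\tau$, a contradiction.
\end{proof}

The choice $r=5$ improves the exponent $1/(4m+4)$ for every $m\geq5$. The choice
$r=\lceil2\sqrt m\,\rceil$ gives the exponent $1/(2m+4\sqrt m+O(1))$. As
$m\to+\infty$, this is asymptotically equal to the exponent $1/(2m)$ in the
upper bound that is known on the Lindel\"of hypothesis (see \cite{MY}).

\end{document}
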